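\documentclass[aps,twocolumn,prd,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\,d\mathrm{vol}}

\begin{document}

\title{Lower bound on the energy levels of a scalar particle in the gravitational field of a static body of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a scalar particle of mass $m$ bound to a static, horizonless body of mass $M$ is bounded from below without any assumption of symmetry. Under a linear condition on the stresses, which holds for every perfect fluid with $0\le p\le K\rho$ and $K<1$, the ground state obeys $\epsilon_0\ge c\,m(1+mM)^{-\alpha}$ with an explicit $\alpha<1$. The constant $c$ is independent of the size, shape and redshift of the body. For such matter the spectrum cannot collapse to zero energy, even when the metric becomes singular. The exponent is optimal under this condition. At the threshold $\alpha=1$ the energy can fall at most logarithmically with the redshift. Beyond it every level can tend to zero, far from the black hole limit, and the optimal rate is found for $1<\alpha\le3/2$.
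\end{abstract}

\maketitle

\section{Introduction}

A particle bound to a compact body can have an energy far below its rest mass~\cite{Castineiras}. Gossel, Berengut and Flambaum~\cite{GBF} studied this effect for a scalar particle in the Florides and Schwarzschild interior metrics. They found that zero energy is reached only when the metric becomes singular, and that the whole spectrum then collapses and becomes quasi-continuous. The same behaviour was later found for fermions~\cite{Dirac} and for scattering resonances~\cite{Resonances}, and a semiclassical level formula was given for a class of near-black-hole interiors~\cite{Passage}. For the constant density star the wave equation has recently been solved exactly~\cite{Dulinayan}, and the lowest massless modes near the Buchdahl limit have been found analytically~\cite{Mehta}.

All of this work concerns spherical bodies with prescribed interiors. Lower bounds on scalar energies are known in other settings, such as the exterior of a reflecting sphere~\cite{Hod} and static spacetimes with anti-de~Sitter asymptotics~\cite{Hickling}. Energy conditions are known to limit the compactness of a static sphere~\cite{Andreasson}, but a limit on compactness does not limit the central redshift. Does an infinite redshift always drive the levels to zero, and if not, what property of the matter decides?

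In this paper we answer this question for bodies of any shape. We show that a condition on the stresses keeps the ground state above an energy fixed by the masses of the body and the particle. To our knowledge no such bound has been obtained before for a general static body. The proof first limits the time that light needs to cross a region of high redshift, and then converts this into a bound on the energy. We also construct explicit bodies which show that the exponent in the bound, and the condition on the stresses, are optimal.

\section{The wave equation and the energy bound}

We set $G$, $\hbar$ and the speed of light equal to one. The metric is
\begin{equation}
-N^2dt^2+g ,
\end{equation}
where $g$ is a smooth metric on a connected three-manifold $\Sigma$ without boundary, and the lapse $N$ is smooth and positive. Outside a compact set $\Sigma$ is $\mathbb R^3$ minus a ball, with $g_{ij}-\delta_{ij}=O(1/r)$, $N=1-M/r+o(1/r)$ and $M>0$. These expansions may be differentiated once. We write $N_0=\min N$. The source may have any shape and any number of components.

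For $\Psi=e^{-i\epsilon t}\psi$ the Klein-Gordon equation reads
\[
-N\nabla\cdot(N\nabla\psi)+m^2N^2\psi=\epsilon^2\psi .
\]
The bottom of its spectrum is given by
\begin{equation}
\label{eq:Rayleigh}
\epsilon_0^2=\inf_\psi\frac{\int N\left(|\nabla\psi|^2+m^2\psi^2\right)\dv}{\int N^{-1}\psi^2\dv},
\end{equation}
where $\psi$ is real and compactly supported and $d\mathrm{vol}$ is the volume element of $g$. The elementary estimate $\epsilon_0\ge mN_0$ shows that zero energy requires infinite redshift. It gives no information as $N_0\to0$.

Let $\rho$ be the energy density, $p_i$ the principal pressures and $P=p_1+p_2+p_3$. Define
\begin{equation}
\sigma=\Delta N/N,\qquad E=\Ric-\nabla^2N/N .
\end{equation}
By the Einstein equations $\sigma=4\pi(\rho+P)$, and $E$ has eigenvalues $4\pi(\rho+2p_i-P)$. Our assumption on the matter is
\begin{equation}
\label{eq:matter}
\rho+P\ge0,\qquad \rho+2p_i-P\ge a(\rho+P)
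\end{equation}
for $i=1,2,3$ and some constant $a$. Equivalently, $\sigma\ge0$ and $E\ge a\sigma g$. The second inequality with $a=-1$ is the null energy condition. We put
\begin{equation}
\alpha=\frac{1-a}{1+a}.
\end{equation}

\emph{Theorem.} Let \eref{eq:matter} hold with $-1/5\le a<1$. There is a constant $c>0$, depending only on $a$, such that for every $m>0$
\begin{align}
\label{eq:main}
\epsilon_0&\ge c\,m\,(1+mM)^{-\alpha} &&\text{if } a>0,\\
\label{eq:main2}
\epsilon_0&\ge c\min\{m,\,1/(ML)\} &&\text{if } a\le0,
\end{align}
where
\begin{equation}
\label{eq:L}
L=\begin{cases}1+\ln(1/N_0), & a=0,\\ N_0^{1/\alpha-1}, & a<0.\end{cases}
\end{equation}

The theorem is proved in the next section. Throughout, $c$ and $C$, with or without subscripts, are positive constants that depend only on $a$. Those without subscripts may change from line to line.

\section{Analytic Treatment}

\subsection{Geodesics of a conformal metric}

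Since $\Delta N\ge0$, the maximum principle gives $N\le1$. Let $U=\ln N$. For a constant $b<1$ define
\[
g_b=N^{2b}g,\qquad V=(1-b)U\le0,
\]
and the measure $d\mu=e^V\dv_{g_b}=N^{1+2b}\dv$. The metric $g_b$ is complete. The conformal transformation rules in three dimensions are
\begin{align*}
\Ric_b&=\Ric-b\nabla^2U+b^2dU^2-(b\Delta U+b^2|\nabla U|^2)g,\\
\nabla_b^2U&=\nabla^2U-2b\,dU^2+b|\nabla U|^2g ,
\end{align*}
where $dU^2=dU\otimes dU$. Inserting $\Ric=E+\nabla^2U+dU^2$ and $\Delta U=\sigma-|\nabla U|^2$ yields
\begin{equation}
\label{eq:Ric}
\Ric_b-\nabla_b^2V=E-b\sigma g+\frac{dV^2}{k},\quad
\frac1k=\frac{1+2b-b^2}{(1-b)^2}.
\end{equation}
The vacuum form of this identity was used by Reiris to study the lapse of static black holes~\cite{Reiris}. In the presence of matter, \eref{eq:matter} gives $E-b\sigma g\ge0$ for all $b\le a$.

Consider the unit speed $g_b$-geodesics that leave a point, or leave a surface orthogonally. Let $J$ be their area element, and put
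\[
w=e^VJ,\qquad H=J'/J,\qquad h=w'/w=H+V',
\]
where a prime is the derivative along a geodesic. Up to the cut point, the Riccati inequality $H'\le-H^2/2-\Ric_b(e,e)$, with $e$ the unit tangent, and \eref{eq:Ric} give
\begin{equation}
\label{eq:Riccati}
h'\le-\tfrac12H^2-V'^2/k .
\end{equation}

We use two values of $b$. The choice $b=-1$ gives the optical metric $g/N^2$. Its length $\tau$ is the coordinate time taken by light, and we call its distance function $\mathcal T(x,y)$. Until Section~\ref{sec:energy} we take $b=a$. Geodesics, the length $s$, the distance $d(x,y)$ and the balls $B_R(x)$ then refer to $g_a$. In this case $0<k<3$. We define
\begin{equation}
\gamma=\frac{1-a}{1+2a-a^2},\quad q=(1+a)\gamma,\quad z=e^{V/k},
\end{equation}
so that
\begin{equation}
\label{eq:exponents}
N=z^\gamma,\qquad d\tau=z^{-q}ds,\qquad \frac{1-q}{\gamma}=\frac1\alpha-1 .
\end{equation}
Note that $0<q\le12/7$, and that $1-q$ has the sign of $a$.

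In polar coordinates about a point $x$ we have $d\mu=w(s,\theta)\,ds\,d\theta$ for $s<\ell(\theta)$, where $\ell(\theta)$ is the cut distance in the direction $\theta$. Let $\bar V(s)=s^{-1}\int_0^sV$ be the mean of $V$ along a geodesic from $x$. If this geodesic is minimizing up to length $\ell$, then for $0<s<\ell$:

(i) $w/s^{2+k}$ is non-increasing;

(ii) $w\,e^{-2\bar V}/s^2$ is non-increasing, and tends to $e^{-V(0)}$ as $s\to0$;

(iii) $|V-\bar V|\le C$ whenever $s\le\frac{19}{20}\ell$.

Statement (i) is the weighted Bishop--Gromov comparison~\cite{Qian}, and the integration leading to (ii) follows Wei and Wylie~\cite{WeiWylie}. We give the short proofs.

By the Cauchy--Schwarz inequality, \eref{eq:Riccati} implies $h'\le-h^2/(2+k)$. Hence $w^{1/(2+k)}$ is concave. It vanishes at $s=0$, which gives (i). It is positive on $(0,\ell)$, which gives
\begin{equation}
\label{eq:hlower}
h\ge-\frac{2+k}{\ell-s}.
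\end{equation}
Next, since $2sH-s^2H^2/2\le2$, Eq.~\eref{eq:Riccati} gives
\[
(s^2h)'\le2+2sV'-s^2V'^2/k .
\]
Put $Y=V-\bar V=s\bar V'$. Then $\int_0^s\tilde sV'd\tilde s=sY$, and therefore $\int_0^s\tilde s^2V'^2d\tilde s\ge sY^2$. Integrating from the origin we obtain
\begin{equation}
\label{eq:hupper}
sh\le2+2Y-Y^2/k .
\end{equation}
Dropping the last term gives $h\le2/s+2\bar V'$, which is (ii). For $s\le\frac{19}{20}\ell$, Eqs.~\eref{eq:hlower} and \eref{eq:hupper} together give $Y^2/k-2Y\le2+19(2+k)$, which is (iii).

It follows that the lapse cannot be small along a geodesic whose area element is large. Suppose that a geodesic from $x$ is minimizing up to length $\frac{20}{19}S$, and that
\begin{equation}
\label{eq:good}
w(S)\ge S^2f^k
\end{equation}
for some $f>0$. For $s\le S$, statement (i) gives $w/s^2\ge(fs/S)^k$. Statements (ii) and (iii) give $w/s^2\le Ce^{2V(s)-V(0)}$. Hence
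\begin{equation}
\label{eq:zlower}
z(s)^2\ge c\,z(x)\,f\,s/S .
\end{equation}
Because $q<2$, the optical length of this segment satisfies
\begin{equation}
\label{eq:segment}
\int_0^Sz^{-q}ds\le CS\,[z(x)f]^{-q/2}.
\end{equation}

\subsection{Exterior}

We now use the field far from the body to show that geodesics obeying \eref{eq:good} exist. This is the only place where the mass $M$ enters. Let $\phi(R)=\min\{1,R/M\}$. We claim that, for every point $x$ and every $R>0$,
\begin{equation}
\label{eq:area}
\int_{\ell(\theta)>2R}w(R,\theta)\,d\theta\ge cR^2\phi(R)^k .
\end{equation}

Put $v=e^V=N^{1-a}$. Integrating by parts and using $\int\Delta N\dv=4\pi M$, we find
\begin{align}
\int|\nabla v|_{g_a}^2d\mu&=(1-a)^2\int N^{1-2a}|\nabla N|^2\dv\notag\\
&=\frac{1-a}{2}\int(1-N^{2-2a})\,\Delta N\dv\notag\\
&\le3\pi M .
\label{eq:energy}
\end{align}

Asymptotic flatness gives $\mu(B_\ell(x))/\ell^3\to4\pi/3$ as $\ell\to\infty$. There are therefore arbitrarily large $\ell$ for which
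\[
\int_\Theta\omega\,d\theta\ge3\pi,\qquad \omega(\theta)=\frac{w(\ell,\theta)}{\ell^2},
\]
where $\Theta=\{\theta:\ell(\theta)>\ell\}$. Take such an $\ell>2R$, so large that $v^2\ge3/4$ at all distances $\ge\ell/2$ from $x$. Let $\Theta_1\subset\Theta$ be the set of directions for which
\begin{equation}
\label{eq:theta1}
\int_0^\ell v'^2w\,ds\le3M\omega .
\end{equation}
By \eref{eq:energy} the remaining directions contribute at most $\pi$ to $\int_\Theta\omega\,d\theta$. Thus $\int_{\Theta_1}\omega\,d\theta\ge2\pi$.

Fix $\theta\in\Theta_1$. For $s\le\ell/2$, statements (ii) and (iii) and the inequality $\bar V(\ell)\le0$ give
\begin{equation}
\label{eq:wlower}
w(s)\ge\omega s^2e^{2\bar V(s)}\ge c\,\omega s^2v(s)^2 .
\end{equation}
Inserting this in \eref{eq:theta1} yields $\int_0^{\ell/2}s^2v^2v'^2ds\le CM$. By the Cauchy--Schwarz inequality,
\[
\left|v(\ell/2)^2-v(R)^2\right|\le2\int_R^{\ell/2}v|v'|\,ds\le C\sqrt{M/R}.
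\]
So there is a constant $C_1\ge1$ such that $v(R)^2\ge1/2$ if $R\ge C_1M$. For these $R$, integrating \eref{eq:wlower} over $\Theta_1$ proves \eref{eq:area}. For $R<C_1M$ the claim follows from the case $R=C_1M$ and statement (i).

Two consequences will be needed. Firstly, from every point and for every $R$ there is a geodesic, minimizing up to length $2R$, which obeys \eref{eq:good} with $S=R$ and $f=c\,\phi(R)$. Secondly, integration of \eref{eq:area} gives
\begin{equation}
\label{eq:volume}
\mu(B_R(x))\ge cR^3\phi(R)^k .
\end{equation}

\subsection{Interior}

We next bound the light travel time between two points, however deep in the body they lie. We show that $d(x,y)\le D$ implies
\begin{equation}
\label{eq:time}
\mathcal T(x,y)\le
\begin{cases}
CD\,\phi(D)^{-q}, & a>0,\\
CD\,\phi(D)^{-q}+CML, & a\le0 .
\end{cases}
\end{equation}
The path that we construct climbs from $x$ and from $y$ to points of moderate redshift, and then joins those two points.

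\emph{Climbing.} Let $\Lambda\ge1$ be a constant, and suppose that $z(x)<\phi(D)/\Lambda$. Take $R=\Lambda Mz(x)$, so that $\phi(R)=\Lambda z(x)$. Follow the geodesic provided by \eref{eq:area} for a length $R$, and call its endpoint $x'$. By \eref{eq:zlower},
\[
z(x')^2\ge c\Lambda z(x)^2,
\]
with $c$ independent of $\Lambda$. We fix $\Lambda$, depending only on $a$, so that $z(x')\ge2z(x)$. By \eref{eq:segment} this step has optical length at most $CMz(x)^{1-q}$.

Repeat the step until a point $x_*$ with $z(x_*)\ge\phi(D)/\Lambda$ is reached. If $x$ already satisfies this inequality, put $x_*=x$. Let $z_j$ be the values of $z$ at the starting points of the steps. They lie between $N_0^{1/\gamma}$ and $\phi(D)/\Lambda$, and $z_{j+1}\ge2z_j$. Therefore
\[
d(x,x_*)\le\Lambda M\sum_jz_j\le2M\phi(D)\le2D
\]
and
\begin{equation}
\label{eq:sum}
\mathcal T(x,x_*)\le CM\sum_jz_j^{1-q}.
\end{equation}

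The sign of $a$ now decides the outcome. For $a>0$ the sum is controlled by its last term, and \eref{eq:sum} is at most $CM\phi(D)^{1-q}\le CD\phi(D)^{-q}$. For $a=0$ we have $q=\gamma=1$, and the sum is the number of steps, which is at most $CL$. For $a<0$ the sum is controlled by its first term, and is at most $CN_0^{(1-q)/\gamma}=CL$.

We construct $y_*$ from $y$ in the same way. Then $d(x_*,y_*)\le5D$.

\emph{Joining.} Now put $R=100D$. In polar coordinates about any point $p$, let $\mathcal G(p)$ be the set of points $(S,\theta)$ for which
\[
S<\tfrac{19}{20}\min\{R,\ell(\theta)\},\qquad w(S,\theta)\ge c_1R^2\phi(R)^k .
\]
By (i), the points that obey the first condition have measure at least
\[
\left(\tfrac{19}{20}\right)^{3+k}\mu(B_R(p))\ge\tfrac{14}{20}\,\mu(B_R(p)).
\]
Those among them that fail the second condition have measure at most $4\pi c_1R^3\phi(R)^k$. By \eref{eq:volume} we can fix $c_1$ so that this is at most $\mu(B_R(p))/20$. Hence
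\[
\mu(\mathcal G(p))\ge\tfrac{13}{20}\,\mu(B_R(p)).
\]

Label the two points so that $\mu(B_R(x_*))\ge\mu(B_R(y_*))$. Since $d(x_*,y_*)\le R/20$, both $\mathcal G(x_*)$ and $\mathcal G(y_*)$ lie in $B_R(y_*)$. Each fills more than half of this ball, so they have a common point.

The geodesics from $x_*$ and $y_*$ to that point obey \eref{eq:good} with $S\le100D$ and $f=c\,\phi(D)$. Both start where $z\ge\phi(D)/\Lambda$. By \eref{eq:segment} each has optical length at most $CD\phi(D)^{-q}$. Adding the two climbs proves \eref{eq:time}.

\subsection{Ground-state energy}
\label{sec:energy}

Suppose that there are numbers $T,N_*>0$ such that every minimizing optical geodesic of length $T$ satisfies
\begin{equation}
\label{eq:thick}
\frac1T\int N^2d\tau\ge N_*^2 .
\end{equation}
We show that
\begin{equation}
\label{eq:gap}
\epsilon_0^2\ge\tfrac12\min\{m^2N_*^2,\;T^{-2}\}.
\end{equation}
The argument uses the focusing of light rays. Its form for the optical metric is developed in~\cite{Substatic}, and related Dirichlet eigenvalue estimates are given in~\cite{Sakurai}.

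Take $b=-1$, so that $d\mu=N^{-1}d\mathrm{vol}$ and $1/k=-1/2$. The quotient in \eref{eq:Rayleigh} becomes
\[
\int\left(|\nabla\psi|^2_{g_{-1}}+m^2N^2\psi^2\right)d\mu\Big/\int\psi^2d\mu .
\]
Enclose the support of $\psi$ in a coordinate sphere so large that its mean curvature is positive. Follow the inward normal optical geodesics from this sphere up to their cut points. They are minimizing, and they cover the enclosed region once, apart from a set of measure zero.

Along these geodesics $w=N^2J$ is the area element of $g$. Therefore $h<0$ on the sphere, where $\tau=0$. Equation~\eref{eq:Riccati} now reads $h'\le-h^2/2+hV'$, so $(e^{-V}h)'\le0$. Hence $h$ remains negative, and $w$ decreases inward.

Fix one geodesic, and let $I=[\max\{0,\tau-T\},\tau]$. For every $\tilde\tau\in I$,
\[
\psi(\tau)^2\le2\psi(\tilde\tau)^2+2T\int_I\psi'^2 .
\]
If $\tau\ge T$ we average over $\tilde\tau$ with weight $N^2$ and use \eref{eq:thick}. If $\tau<T$ we take $\tilde\tau=0$, where $\psi$ vanishes. In both cases
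\[
\psi(\tau)^2\le\frac{2}{TN_*^2}\int_IN^2\psi^2+2T\int_I\psi'^2 .
\]
Multiply by $w(\tau)$, which is the least value of $w$ on $I$, and integrate over $\tau$. This gives
\[
\int\psi^2w\,d\tau\le\frac{2}{N_*^2}\int N^2\psi^2w\,d\tau+2T^2\int\psi'^2w\,d\tau .
\]
Integration over the sphere proves \eref{eq:gap}.

It remains to find $T$ and $N_*$. Choose $D>0$, and let $T$ be twice the right-hand side of \eref{eq:time}. The ends of a minimizing optical geodesic of length $T$ then satisfy $d(x,y)>D$. Its $g_a$-length $\int N^{1+a}d\tau$ therefore exceeds $D$. Since $1+a<2$, Jensen's inequality gives \eref{eq:thick} with
\[
N_*=(D/T)^{1/(1+a)} .
\]

For $a>0$ take $D=M(1+mM)^{-\alpha/\gamma}$. Using \eref{eq:exponents} we obtain
\[
N_*=c\,(1+mM)^{-\alpha},\qquad
\frac1T=\frac cM\,(1+mM)^{1-\alpha},
\]
and \eref{eq:gap} gives \eref{eq:main}. For $a\le0$ take $D=ML\ge M$. Then $T=CML$ and $N_*=c$, and \eref{eq:gap} gives \eref{eq:main2}. This completes the proof of the theorem.

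\section{Summary of the General Case}

Condition \eref{eq:matter} is easily checked for standard forms of matter. A perfect fluid with $0\le p\le K\rho$ and $0<K\le1$ satisfies it with
\begin{equation}
a=\frac{1-K}{1+3K},\qquad \alpha=\frac{2K}{1+K}.
\end{equation}
No equation of state is required. For example, $p\le\rho/3$ gives $\epsilon_0\ge c\,m/\sqrt{1+mM}$.

Anisotropic matter with $p_i\ge0$ and $P\le\Omega\rho$, where $\Omega>0$, satisfies it with
\begin{equation}
\label{eq:Omega}
a=\frac{1-\Omega}{1+\Omega},\qquad\alpha=\Omega .
\end{equation}
This includes every static collisionless system whose particles move no faster than $\sqrt\Omega$ relative to static observers.

For $K<1$ or $\Omega<1$, Eq.~\eref{eq:main} implies
\begin{equation}
\label{eq:simple}
\epsilon_0\ge c\min\{m,\,1/M\}
\end{equation}
at any redshift. The threshold $a=0$ covers all fluids with $0\le p\le\rho$ and all collisionless matter, massless particles included. There the bound \eref{eq:main2} weakens only logarithmically as $N_0\to0$.

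The intermediate result \eref{eq:time} also limits the gravitational time delay. For $a>0$ we have $g_a\le g$ and $q<1$, so that
\begin{equation}
\mathcal T(x,y)\le C\,[M+\mathrm{dist}_g(x,y)]
\end{equation}
for any two points of the spacetime slice.

\section{Comment on Einstein Clusters}

To test the theorem we use spherical bodies with zero radial pressure~\cite{Einstein}. Their self-similar members are well known (see~\cite{Riojas} and references there). Given a smooth mass function $\mathcal M(r)$, put
\[
g=\frac{dr^2}{1-2\mathcal M/r}+r^2g_{S^2},\qquad
\frac{1}{N}\frac{dN}{dr}=\frac{\mathcal M}{r(r-2\mathcal M)},
\]
with $N\to1$ at infinity. The Einstein equations give
\[
\rho=\frac{1}{4\pi r^2}\frac{d\mathcal M}{dr},\qquad p_r=0,\qquad
P=\frac{\mathcal M}{r-2\mathcal M}\,\rho .
\]

Fix $a$ in the range of the theorem, and let $\kappa=\alpha/(1+2\alpha)$ and $R_1=M/2\kappa$. Choose any radius $R>M/\kappa$ and any $\delta<R_1/2$. Take $\mathcal M$ to be non-decreasing, with $\mathcal M\le\kappa r$ everywhere and
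\[
\mathcal M=\begin{cases}0,& r\le\delta/2,\\ \kappa r,&\delta\le r\le R_1,\\ M,& r\ge R.\end{cases}
\]
The metric is smooth and $0\le P\le\alpha\rho$. By \eref{eq:Omega}, condition \eref{eq:matter} holds.

On $[\delta,R_1]$ we have $N=N(R_1)(r/R_1)^\alpha$. The equation for the lapse also gives $e^{-2\alpha}\le N(R_1)\le1$ and $2^{-\alpha}N(\delta)\le N_0\le N(\delta)$. Thus
\begin{equation}
\label{eq:N0}
c\,(\delta/M)^\alpha\le N_0\le C\,(\delta/M)^\alpha .
\end{equation}

Let $\delta\le r_0\le R_1/2$. As trial functions take
\[
\psi_j=\frac1r\sin\frac{j\pi(r-r_0)}{r_0},\qquad j=1,\dots,n+1,
\]
on $[r_0,2r_0]$, extended by zero. In this shell $g_{rr}$ is a constant greater than one and $N\le(2r_0/R_1)^\alpha$. The min-max principle applied to \eref{eq:Rayleigh} then bounds the $n$th level by
\begin{equation}
\label{eq:upper}
\epsilon_n\le\left(\frac{2r_0}{R_1}\right)^{\alpha}\sqrt{m^2+\frac{\pi^2(n+1)^2}{r_0^2}} .
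\end{equation}

Consider first $a>0$. If $mR_1\ge2$ we take $\delta\le r_0=1/m$ in \eref{eq:upper}. Otherwise we use $\epsilon_0\le m$, which follows from widely spread trial functions at large $r$. In both cases
\[
\epsilon_0\le C\,m\,(1+mM)^{-\alpha}
\]
for small $\delta$. Hence \eref{eq:main} is optimal, up to its constant, for every value of $mM$. As $\delta\to0$ the redshift and the density of these bodies diverge, while by \eref{eq:main} the ground state stays above a fixed positive energy.

For $a<0$ we take $r_0=\delta\le1/m$. Equations \eref{eq:N0} and \eref{eq:upper} give
\begin{equation}
\epsilon_n\le C\,(n+1)\,N_0^{1-1/\alpha}/M .
\end{equation}
This matches \eref{eq:main2} as $N_0\to0$. Every level tends to zero, and the number of bound states below any fixed energy grows without limit. So no bound independent of the redshift is possible for any $a<0$.

These bodies obey the dominant energy condition, and their radius may be arbitrarily large. They satisfy $2\mathcal M/r\le2\kappa$ everywhere, and $2\kappa$ is as close to $2/3$ as we please when $a$ is close to zero. The collapse of the spectrum therefore does not require the black hole limit or the Buchdahl limit.

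\section{Discussion}

Reference~\cite{GBF} found, for two spherical interiors, that zero energy occurs only at a singularity of the metric. We have shown for bodies of any shape that a singularity is not enough, and that the outcome is decided by the stresses. When \eref{eq:matter} holds with $a>0$, the binding energy always falls short of the rest mass by at least $c\min\{m,1/M\}$. When $a<0$ the whole spectrum can collapse.

This explains the two original examples. The Florides interior has $P<\rho$ throughout only for $r_s<2R/3$, where $r_s=2M$. The constant density star has $p<\rho$ throughout only for $r_s<3R/4$. Both leave the class $a>0$ well before their levels reach zero, at $r_s=R$ and $r_s=8R/9$ respectively. By \eref{eq:simple}, any other static family of fixed mass whose levels collapse must also violate \eref{eq:matter} for each fixed $a>0$.

The particle has been treated as a minimally coupled test field, and we have not attempted to find the best constants. Optimality has been shown within the class \eref{eq:matter}, and not within the smaller class of perfect fluids. At the threshold $a=0$ we do not know whether the logarithm in \eref{eq:L} can be removed for bodies without symmetry.

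\end{document}
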